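\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Local--global generation property of word values]{Local--global generation property of word values\\ in residually finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a group word $w$ rank-concise if, whenever every finite set of $w$-values in a residually finite group $G$ generates an $r$-generator subgroup, the Pr\"ufer rank of the verbal subgroup $w(G)$ is bounded in terms of $r$ and $w$. We prove that $w$ is rank-concise if it has a value of order $p$ in $C_p\wr\Z$ for every prime $p$, and that for non-commutator words this condition is also necessary. It follows that Engel words are rank-concise, as are almost all words in two or more variables. We also prove that multilinear commutators are rank-concise, and that for every word the rank of $w(G)$ is bounded if the hypothesis is imposed on quotients of two values. For the word $[x,y]$ in finite groups the result is due to Acciarri, Guralnick, Khukhro and Shumyatsky.
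\end{abstract}

\maketitle

\section*{Introduction}

For a group word $w$ and a group $G$, let $G_w$ be the set of values of $w$ in $G$ and $w(G)$ the subgroup they generate. P.~Hall asked whether every word is \emph{concise}, that is, whether $w(G)$ is finite as soon as $G_w$ is. This holds for non-commutator words and for multilinear commutators \cite{wil}, but fails in general \cite{iva}. The problem of Jaikin-Zapirain \cite{jz} and Segal \cite{seg} asks whether it holds for all words when $G$ is residually finite.

In this paper we study the same question with cardinality replaced by rank. The (Pr\"ufer) \emph{rank} of a group is the least $r$ such that each of its finitely generated subgroups has a generating set of size $r$. We say that a subset $Y$ of a group has the \emph{$r$-generation property} if every finite subset of $Y$ generates an $r$-generator subgroup. Acciarri, Guralnick, Khukhro and Shumyatsky \cite{agks1,agks2} proposed this as the rank counterpart of a bound on $|Y|$. They proved that if the set of commutators of a finite group $G$ has the $r$-generation property, then the rank of $G'$ is bounded in terms of $r$.

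Accordingly, we call $w$ \emph{rank-concise} if the rank of $w(G)$ is $(r,w)$-bounded for all residually finite groups $G$ in which $G_w$ has the $r$-generation property. Here and below, a quantity is \emph{$(a,b,\dots)$-bounded} if it has an upper bound depending on $a,b,\dots$ alone. Our main result shows that rank-conciseness can be detected in the lamplighter groups.

\begin{thmA}
Let $w$ be a word satisfying the condition
\begin{equation}\tag{W}\label{W}
\text{for every prime $p$, the word $w$ has a value of order $p$ in $C_p\wr\Z$.}
\end{equation}
If $G$ is a residually finite group in which every finite set of $w$-values generates an $r$-generator subgroup, then $w(G)$ has $(r,w)$-bounded rank.
\end{thmA}

Let $F$ be the free group on the variables of $w$. For a commutator word, that is, for $w\in F'$, condition \eqref{W} says that $w$ is not a law in any of the groups $C_p\wr\Z$, or equivalently that $w\notin F''(F')^p$ for all $p$. Such words imply virtual nilpotency in the sense of \cite{bm}, and their conciseness in residually finite groups was proved in \cite{dms1}. They include the Engel words $[x,y,\dots,y]$ and the words $[x^a,y^b]$ with $a,b\ge1$.

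Non-commutator words are the easy case of Hall's problem, but they behave differently with respect to rank. For them we obtain a complete answer.

\begin{corB}
A non-commutator word is rank-concise if and only if it satisfies~\eqref{W}.
\end{corB}

For instance, $x^ay^b$ is rank-concise for all $a,b\ge1$, whereas $x^a$ is not rank-concise for any $a\ge2$. Words that fail \eqref{W} are rare.

\begin{corC}
Let $k\ge2$, and let $w$ be a product of $n$ letters chosen independently and uniformly from $x_1^{\pm1},\dots,x_k^{\pm1}$. The probability that $w$ is rank-concise tends to~$1$ as $n\to\infty$.
\end{corC}

Our method also applies to words lying deep in the derived series of $F$. A \emph{multilinear commutator} is a word obtained by nesting commutators in which no variable occurs twice.

\begin{thmD}
Every multilinear commutator $w$ is rank-concise. For finite groups the bound on the rank of $w(G)$ depends only on $r$, and not on $w$.
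\end{thmD}

In Hall's problem it makes no difference whether one restricts $G_w$ or the set $G_w^{-1}G_w$ of quotients of two values, since their cardinalities bound each other. In the second form, the rank version of the problem has a positive answer for all words.

\begin{thmE}
Let $w$ be any word. If $G$ is a residually finite group in which $G_w^{-1}G_w$ has the $r$-generation property, then $w(G)$ has $(r,w)$-bounded rank.
\end{thmE}

The proofs use the classification of finite simple groups, and that of Theorem~A also uses the solution of the Restricted Burnside Problem. We do not obtain a classification of all rank-concise words: the commutator words that lie in $F''(F')^p$ for some $p$ are treated only as far as Theorems~D and~E apply. Nor do our results settle the problem of Jaikin-Zapirain and Segal.

The $r$-generation property has previously been studied in finite groups for sets of commutators $[g,a]$, where $g\in G$ and $a$ runs over a group of coprime automorphisms \cite{ags,agks1}, a Sylow subgroup \cite{agks1}, a $\pi$-group acting on a $\pi$-soluble group \cite{agks2}, or a Carter subgroup \cite{agks3}. Outside the coprime case these results need additional hypotheses, because of the groups $PSL_2(q)$. No restriction on composition factors is needed here. The closest work on verbal subgroups is that of Detomi, Morigi and Shumyatsky \cite{dms2}. They bound the rank of $w(G)$, for a multilinear commutator $w$ and a finite group $G$, in terms of the \emph{ranks} of the metanilpotent subgroups generated by $w$-values. Our hypothesis concerns all subgroups generated by values, but limits only their numbers of generators and says nothing about their subgroups.

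After the preliminaries of \S\,1, we prove in \S\,2 a criterion for a normal subgroup of a finite group to have bounded rank. Its $p$-group step follows the use of powerful $p$-groups in \cite{ags,agks1,agks2}. For words satisfying \eqref{W}, the criterion is verified on abelian sections in \S\,3 and on semisimple sections in \S\,4. The latter requires a value of even order in $PSL_2(p)$ for every large prime $p$. In \S\,5 we prove Theorems~D and~E for finite groups. In \S\,6 we pass to residually finite groups by a theorem of Mann and Segal \cite{ms} and prove the corollaries.

We close the introduction with a reformulation of \eqref{W} and an example that gives the necessity in Corollary~B. Let $w=w(x_1,\dots,x_k)$ have exponent sums $e_1,\dots,e_k$, and put
$$
\Lambda=\{\mathbf n=(n_1,\dots,n_k)\in\Z^k\mid e_1n_1+\dots+e_kn_k=0\}.
$$
Let $V$ be an abelian subgroup normalized by an element $g$, regarded as a right $\langle g\rangle$-module. Collecting the powers of $g$ shows that for $\mathbf n\in\Lambda$ and $v_i\in V$
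\begin{equation}\label{e-fox}
w(g^{n_1}v_1,\dots,g^{n_k}v_k)=\sum_{i=1}^k v_iD_{\mathbf n,i}(g),
\end{equation}
where the $D_{\mathbf n,i}\in\Z[t,t^{-1}]$ depend only on $w$, $\mathbf n$ and $i$. (They are specializations of Fox derivatives.) The elements of order $p$ in $C_p\wr\Z$ are the non-zero elements of the base group $\F_p[t,t^{-1}]$. Thus \eqref{W} says that \emph{no prime divides all the polynomials $D_{\mathbf n,i}$}.

Up to sign and powers of $t$, these polynomials include $(t-1)^n$ for the $n$-Engel word, $(1+t+\dots+t^{a-1})(t^b-1)$ for $[x^a,y^b]$, and $1+t^b+\dots+t^{b(a-1)}$ for $x^ay^b$. To see this, take $\mathbf n=(0,1)$, $(1,1)$ and $(b,-a)$, respectively.

\begin{example}\label{ex}
Let $w$ be a non-commutator word, so that $e=\gcd(e_1,\dots,e_k)\ne0$, and suppose that a prime $p$ divides all the $D_{\mathbf n,i}$. We adapt an example given for $x^a$ in \cite{dms2}. Let $q$ be a prime not dividing $pe$, let $V$ be a faithful irreducible module over $\F_p$ for a group $\langle c\rangle$ of order $q$, and put $G=V\rtimes\langle c\rangle$.

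If $w(c^{n_1}v_1,\dots,c^{n_k}v_k)\in V$, then $q$ divides $\sum(e_i/e)n_i$. Since the integers $e_i/e$ have greatest common divisor $1$, we can change the $n_i$ by multiples of $q$ so that $\mathbf n\in\Lambda$. The value is then trivial by \eqref{e-fox}. Hence a non-trivial subgroup generated by $w$-values is not contained in $V$, and so it has order $q$ or equals $G$. Thus $G_w$ has the $2$-generation property. On the other hand, $w(G)$ contains the normal closure of $c^e$, which is $G$. Its rank is at least $\dim V>\log_pq$, which is unbounded as $q\to\infty$.
\end{example}

\section{Preliminaries}

Simple groups are understood to be finite and non-abelian, and a direct product of simple groups is called semisimple. We write $F(H)$ and $F^*(H)$ for the Fitting and generalized Fitting subgroups of a finite group $H$. The quotient $F^*(H)/F(H)$ is semisimple. The generalized Fitting height $h^*(H)$ is defined by $h^*(1)=0$ and $h^*(H)=1+h^*(H/F^*(H))$ for $H\ne1$. Since quasinilpotent groups form a formation \cite[X.13]{hb}, the groups with $h^*\le n$ are closed under subdirect products. The rank of an extension is at most the sum of the ranks of the normal subgroup and the quotient.

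\begin{lemma}\label{l-std}
The following hold for finite groups.
\begin{itemize}
\item[\rm(a)] A $d$-generator nilpotent group of class $c$ has $(c,d)$-bounded rank.
\item[\rm(b)] A $d$-generator powerful $p$-group has rank at most $d$.
\item[\rm(c)] If $H/Z(H)$ has rank at most $d$, then $H'$ has $d$-bounded rank.
\item[\rm(d)] The rank of $GL_d(p)$ is $d$-bounded, uniformly in the prime $p$.
\item[\rm(e)] If $H$ has rank at most $d$, then $h^*(H)$ is $d$-bounded.
\item[\rm(f)] A $d$-generator group of exponent $e$ has $(d,e)$-bounded order.
\end{itemize}
\end{lemma}

Here a $p$-group $N$ is powerful if $N'\le N^{\mathbf p}$, where $\mathbf p=p$ for odd $p$ and $\mathbf p=4$ for $p=2$. For (a), (d) and (e) see \cite[\S\,1]{agks2}. Part (b) is \cite[Theorem~2.9]{ddms}, part (c) is \cite[Theorem~4.2.3]{lm}, and (f) is the solution of the Restricted Burnside Problem \cite{hh,z1,z2}.

The next lemma is a consequence of the classification.

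\begin{lemma}\label{l-simple}
Let $S$ be a simple group. Suppose that $\dim V\le f$ for every section $V\rtimes C$ of $S$ in which a cyclic group $C$ acts irreducibly on an elementary abelian group $V$. Then the rank of $S$ and $|\operatorname{Out}S|$ are $f$-bounded. If, in addition, $S$ has no section $PSL_2(p)$ for a prime $p>p_0$, then $|S|$ is $(f,p_0)$-bounded.
\end{lemma}

\begin{proof}
The Borel subgroups of $PSL_2(p^a)$ and $Sz(2^a)$ have sections of this form with $\dim V=a$. The group $A_n$ contains $PSL_2(2^a)$ when $n>2^a\ge4$, so the alternating sections of $S$ have $f$-bounded degree. We may therefore assume that $S$ is of Lie type, with field parameter $p^a$. Its Lie rank is $f$-bounded, since otherwise its Weyl group involves a large alternating group. Also $a\le f$, since $S$ is a Suzuki group or involves $PSL_2(p^a)$. These bounds limit $|\operatorname{Out}S|$, and they give an embedding of $S$ in $GL_d(p)$ with $f$-bounded $d$. The rest follows from Lemma~\ref{l-std}(d) and the inclusion $PSL_2(p)\le PSL_2(p^a)$.
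\end{proof}

The hypothesis of Lemma~\ref{l-simple} clearly holds if $S$ has rank at most $f$.

A $w$-value in a quotient group is the image of a $w$-value, and the $r$-generation property passes to subsets and homomorphic images. This gives the following lemma, which we use freely.

\begin{lemma}\label{l-inh}
Let $Y$ be a normal subset of a group $G$ containing $G_w$, let $\bar K=K/L$ be a section of $G$, and let $\bar Y$ be the image of $Y\cap K$. Then $\bar Y$ is a normal subset of $\bar K$ containing $\bar K_w$. If $Y$, or $Y^{-1}Y$, has the $r$-generation property, then so does $\bar Y$, or $\bar Y^{-1}\bar Y$, respectively.
\end{lemma}

\section{A criterion for bounded rank}

Throughout this section $H$ is a normal subgroup of a finite group $G$. A \emph{$G$-section of $H$} is a quotient $K/L$ where $L\le K\le H$ and both $K$ and $L$ are normal in $G$.

\begin{theorem}\label{t-crit}
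Suppose that
\begin{itemize}
\item[\rm(i)] $H$ is an $s$-generator group;
\item[\rm(ii)] $[V,H]$ has rank at most $s$ for every elementary abelian $G$-section $V$ of $H$;
\item[\rm(iii)] every semisimple $G$-section of $H$ has rank at most $s$.
\end{itemize}
Then $H$ has $s$-bounded rank.
\end{theorem}

We first consider normal $p$-subgroups. We write $[N,{}_jP]$ for $[N,P,\dots,P]$ with $j$ copies of $P$.

\begin{lemma}\label{l-p}
Assume {\rm(ii)}. If $P=O_p(H)$ is a $d$-generator group, then its rank is $(d,s)$-bounded.
\end{lemma}

\begin{proof}
If $K/L$ is an elementary abelian $G$-section of $P$, then $[K/L,P]$ has order at most $p^s$. Since $P$ is nilpotent, it follows that
\begin{equation}\label{e-cent}
[K,{}_{s+1}P]\le L.
\end{equation}
Put $N=\gamma_{2s+3}(P)$. By \eqref{e-cent} for $N/\Phi(N)$, the group $P/\Phi(N)$ has class at most $3s+3$, and hence has $(d,s)$-bounded rank. This bounds both the rank of $P/N$ and the number of generators of $N$. By Lemma~\ref{l-std}(b), it remains to show that $N$ is powerful.

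Both factors of the series $N\ge N^pN'\ge N^{\mathbf p}N'$ are elementary abelian. Hence \eqref{e-cent} gives $[N,{}_{2s+2}P]\le N^{\mathbf p}N'$, and so
$$
N'=[N,\gamma_{2s+3}(P)]\le[N,{}_{2s+3}P]\le N^{\mathbf p}[N',P].
$$
As $P$ is nilpotent, this forces $N'\le N^{\mathbf p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-crit}]
First we bound $h^*(H)$. Take a chief series of $G$ through $H$, and let $M$ be one of its factors below $H$. If $M$ is abelian and $[M,H]\ne1$, then $M=[M,H]$, so $H/C_H(M)$ embeds in some $GL_s(p)$ by (ii). If $M$ is non-abelian, it has at most $s$ simple factors by (iii), since each contains an involution. Then $|\operatorname{Out}M|$ is $s$-bounded by Lemma~\ref{l-simple}. In every case $H/C_H(M)$ has $s$-bounded rank, and therefore $s$-bounded generalized Fitting height. The intersection of the subgroups $C_H(M)$ is nilpotent, so $h^*(H)$ is $s$-bounded.

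We now use induction on $h^*(H)$. The hypotheses pass to the subgroup $H/F^*(H)$ of $G/F^*(H)$. By induction and (iii), the rank of $H/F(H)$ is $s$-bounded. By Lemma~\ref{l-p}, it suffices to bound the dimension of $V=P/\Phi(P)$, where $P=O_p(H)$, uniformly in~$p$.

Put $L=O_{p'}(F(H))\Phi(P)[P,H]$. Then $F(H)/L\cong V/[V,H]$ is central in $H/L$. Hence $(H/L)'$ has $s$-bounded rank by Lemma~\ref{l-std}(c), while the abelianization of $H/L$ has rank at most $s$ by (i). Thus $\dim V/[V,H]$ is $s$-bounded, and $\dim[V,H]\le s$ by (ii).
\end{proof}

\section{Abelian sections}

In this section and the next we work under the following hypothesis.
\begin{equation}\tag{H}\label{H}
\parbox{0.85\textwidth}{The word $w$ satisfies \eqref{W}, the group $G$ is finite, $Y$ is a normal subset of $G$ that contains $G_w$ and has the $r$-generation property, and $H=\langle Y\rangle$.}
\end{equation}
In both sections ``bounded'' means $(r,w)$-bounded. Allowing $Y$ to be larger than $G_w$ is what will let us pass to infinite groups.

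\begin{lemma}\label{l-poly}
There is a positive integer $m=m(w)$ with the following property. Assume \eqref{H}, let $V$ be an elementary abelian normal $p$-subgroup of $G$, and put $V_0=\langle Y\cap V\rangle$. Then $\dim V_0\le r$, and all elements of $G$ satisfy on $V/V_0$ the same non-zero polynomial of degree at most $m$. In particular, the minimal polynomial of any element of $G$ on $V$ has degree at most $m+r$.
\end{lemma}

\begin{proof}
A non-zero polynomial $D_{\mathbf n,i}$ is divisible by only finitely many primes. So by \eqref{W} there is a finite list of the $D_{\mathbf n,i}$ such that no prime divides all its members. Multiply them by powers of $t$ so that they lie in $\Z[t]$, and let $m\ge1$ bound their degrees.

The subgroup $V_0$ is normal in $G$, and it has dimension at most $r$ by the $r$-generation property. Choose $D$ in the list that is not divisible by $p$. By \eqref{e-fox}, the element $vD(g)$ is a conjugate of a $w$-value for all $v\in V$ and $g\in G$. Hence it lies in $V_0$.
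\end{proof}

\begin{proposition}\label{p-ab}
Assume \eqref{H}. If $V$ is an elementary abelian normal $p$-subgroup of~$G$, then $\dim[V,H]$ is bounded.
\end{proposition}

\begin{proof}
After factoring out $V_0$, we may assume that all elements of $G$ satisfy on $V$ one non-zero polynomial of degree at most $m$.

We begin with a single element $y\in Y$. Its conjugates under $V$ lie in $Y$ and generate $[V,y]\langle y\rangle$, so this is an $r$-generator group. It is therefore generated by $y$ together with $r$ elements of $[V,y]$. These elements generate a $\langle y\rangle$-submodule $U$ of dimension at most $rm$, and $[V,y]=U([V,y]\cap\langle y\rangle)$. Thus
\begin{equation}\label{e-one}
\dim[V,y]\le s:=rm+1\qquad\text{for all }y\in Y.
\end{equation}
Since $[V,\langle y_1,\dots,y_j\rangle]=\sum_i[V,y_i]$, any $j$ elements of $Y$ generate a group whose commutator with $V$ has dimension at most $js$.

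Let $\lambda\in\overline{\F}_p$ be an eigenvalue of some $g\in G$ on $V$. All powers of $\lambda$ are eigenvalues of elements of $G$, and so are roots of our polynomial. Hence $\lambda$ has order at most $m$. With $e=m!$ we get $\lambda^e=1$, so that $(g^e-1)^m=0$ on $V$.

Let $b$ be the largest order of a finite $r$-generator group of exponent dividing $e$, which exists by Lemma~\ref{l-std}(f). Put
$$
l=(r+1)b,\qquad d=(l+1)s.
$$
These numbers are bounded and do not depend on $p$.

Suppose first that $p\le e^{d^3}$. The image of $H$ in $GL(V)$ is an $r$-generator group of exponent dividing $ep^m$, so it has bounded order. It is then generated by the images of boundedly many elements of $Y$, and the result follows from \eqref{e-one}.

Now let $p>e^{d^3}$. We claim that $\dim[V,H]\le ls$. Otherwise, adjoining elements of $Y$ one at a time and using \eqref{e-one}, we find a group $K\le GL(V)$ that is generated by the images of some elements $y_1,\dots,y_j\in Y$ and satisfies
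\begin{equation}\label{e-K}
ls<\dim[V,K]\le d.
\end{equation}
Every composition factor $M$ of the $K$-module $V\otimes\overline{\F}_p$ has dimension at most $d$. The elements of $K$ therefore have at most $e^d$ different traces on $M$. We now apply Burnside's trace argument. The image of $K$ spans $\operatorname{End}M$, so an element of this image is determined by the traces of its products with at most $d^2$ fixed elements of $K$. Hence the image has order at most $e^{d^3}<p$. It thus contains no non-trivial unipotent element, and its exponent divides $e$.

Let $N$ be the intersection of the kernels of $K$ on these composition factors. Then $N$ is a normal $p$-subgroup, and $K/N$ has exponent dividing $e$. Since $K$ is an $r$-generator group, $|K:N|\le b$, and $N$ is generated by $rb$ elements. Consequently every chain of subgroups of $K/\Phi(N)$ has length at most $l$. As $\Phi(N)\le\Phi(K)$, the images of at most $l$ of the $y_i$ generate $K$. This gives $\dim[V,K]\le ls$, contrary to \eqref{e-K}.
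\end{proof}

\section{Semisimple sections}

A direct product of pairwise non-isomorphic simple groups is a $2$-generator group. To bound the number of factors we therefore need $w$-values in the factors whose orders share a prime divisor. The next proposition provides them. It uses \eqref{W} only for the prime~$2$.

\begin{proposition}\label{p-even}
If $w$ has a value of order $2$ in $C_2\wr\Z$, then there is $p_0=p_0(w)$ such that $w$ has a value of even order in $PSL_2(p)$ for every prime $p>p_0$.
\end{proposition}

\begin{proof}
Let $p$ be odd and $M\in SL_2(p)$. If the image of $M$ in $PSL_2(p)$ has odd order, then one of $\pm M$ has odd order, and so is the square of a matrix in $SL_2(p)$. By the identity $\operatorname{tr}(X^2)+2=(\operatorname{tr}X)^2$, one of $2\pm\operatorname{tr}M$ is then a square in $\F_p$. It is thus enough to find a $w$-value $M$ for which $2+\operatorname{tr}M$ and $2-\operatorname{tr}M$ are both non-squares.

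Choose $D=D_{\mathbf n,i}$ not divisible by $2$, and put $R=\Z[t,t^{-1}]$. Consider the following matrices over the polynomial ring $R[a,b]$:
$$
h=\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix},\qquad
u(a)=\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad
v(b)=\begin{pmatrix}1&0\\b&1\end{pmatrix}.
$$
Let $M$ be the value of $w$ at $x_i=h^{n_i}u(a)v(b)$ and $x_j=h^{n_j}$ for $j\ne i$. Put $\sigma=ab$. The matrices whose diagonal entries lie in $R[\sigma]$, whose upper right entry lies in $aR[\sigma]$ and whose lower left entry lies in $bR[\sigma]$ form a ring, and this ring contains $M$. Since $u(a)^h=u(t^{-2}a)$ and $v(b)^h=v(t^2b)$, formula \eqref{e-fox} gives
$$
M|_{b=0}=u\bigl(aD(t^{-2})\bigr),\qquad M|_{a=0}=v\bigl(bD(t^2)\bigr).
$$
In particular, both diagonal entries of $M$ are $1$ modulo $\sigma$. The equation $\det M=1$ now shows that $\tau=\operatorname{tr}M\in R[\sigma]$ satisfies
\begin{equation}\label{e-tr}
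\tau\equiv2+\Delta\sigma\pmod{\sigma^2},\qquad\text{where }\Delta=D(t^2)D(t^{-2})\notin2R.
\end{equation}

Let $f=2+f_1\sigma+f_2\sigma^2+\cdots$ be the square root of $2+\tau$ in $R[\frac12][[\sigma]]$. If $f$ were a polynomial, it would lie in the integrally closed ring $R[\sigma]$. Then $\Delta=4f_1$ would lie in $2R$, contrary to \eqref{e-tr}. Hence $f_j\ne0$ for some $j>\deg_\sigma\tau$. Fix a non-zero integer $t_0$ with $\Delta(t_0)f_j(t_0)\ne0$, and let $\tau_0\in\Q[\sigma]$ be obtained from $\tau$ by putting $t=t_0$.

By the choice of $j$ and $t_0$, the polynomial $2+\tau_0$ is not a square in $\mathbb C[\sigma]$, so it has a root of odd multiplicity. The polynomial $2-\tau_0$ has a simple root at $0$. The two polynomials have no common root. These facts persist modulo all sufficiently large primes $p$. For such $p$, none of $2+\tau_0$, $2-\tau_0$ and $4-\tau_0^2$ is a constant multiple of a square in $\F_p[\sigma]$.

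Let $\chi$ be the quadratic character of $\F_p$. Weil's estimate \cite[Theorem~5.41]{ln} states that $|\sum_{z\in\F_p}\chi(g(z))|\le(\deg g-1)\sqrt p$ whenever $g$ is not a constant multiple of a square. Hence
$$
\sum_{z\in\F_p}\bigl(1-\chi(2+\tau_0(z))\bigr)\bigl(1-\chi(2-\tau_0(z))\bigr)=p+O(\sqrt p),
$$
where the implied constant depends only on $w$. The roots of $4-\tau_0^2$ contribute $O(1)$ to the sum. So for large $p$ there is $z$ such that both $2\pm\tau_0(z)$ are non-squares. The required value is $M$ at $t=t_0$, $a=z$, $b=1$.
\end{proof}

\begin{proposition}\label{p-ss}
Assume \eqref{H}. Every semisimple normal subgroup $N$ of $G$ contained in $H$ has bounded rank.
\end{proposition}

\begin{proof}
Lemma~\ref{l-poly} applies to all sections of $G$. Hence every simple factor of $N$ satisfies the hypothesis of Lemma~\ref{l-simple} with $f=m+r$, and so has bounded rank. It remains to bound the number of factors.

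Call a factor \emph{large} if it involves $PSL_2(p)$ for some prime $p>p_0$. By Proposition~\ref{p-even}, each large factor contains a $w$-value of even order. Choose one such value in each. They generate an abelian group whose Sylow $2$-subgroup has rank equal to the number of large factors. So there are at most $r$ large factors.

The other factors have bounded order by Lemma~\ref{l-simple}, and their product is normal in $G$. We may therefore assume that $N=S_1\times\dots\times S_n$, where all $|S_i|$ are bounded. Let $P$ be a Sylow $2$-subgroup of $N$. Then $P/\Phi(P)$ is a direct sum of $n$ non-zero subspaces, which $N_G(P)$ permutes in the same way as it permutes the $S_i$. If $g\in N_G(P)$ has a cycle of length $c$ on these subspaces, then its minimal polynomial on $P/\Phi(P)$ has degree at least $c$. Lemma~\ref{l-poly} for the section $N_G(P)/\Phi(P)$ gives $c\le m+r$.

By the Frattini argument, $G=N\,N_G(P)$. Hence $H$ induces on $\{S_1,\dots,S_n\}$ a permutation group of bounded exponent. This group has $r$ generators, so it has bounded order by Lemma~\ref{l-std}(f). The kernel $H_1$ of this action therefore has a bounded number of generators. The subgroups $C_{H_1}(S_i)$ have bounded index in $H_1$. They are pairwise distinct, because $N\le H_1$ and $C_{H_1}(S_i)$ contains every factor except $S_i$. The number of subgroups of a given index is bounded in terms of that index and the number of generators, so $n$ is bounded.
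\end{proof}

We can now prove Theorem~A for finite groups, in the stronger form needed in \S\,6.

\begin{theorem}\label{t-W}
Under hypothesis \eqref{H}, the rank of $H$ is $(r,w)$-bounded.
\end{theorem}

\begin{proof}
The group $H$ has $r$ generators. Propositions~\ref{p-ab} and~\ref{p-ss}, applied to the quotients of $G$, give conditions (ii) and (iii) of Theorem~\ref{t-crit}.
\end{proof}

\section{Multilinear commutators and quotients of values}

For multilinear commutators, the following elementary lemma takes the place of \S\,3. It is a form of the well-known fact that marginal and verbal subgroups commute.

\begin{lemma}\label{l-mult}
If $w$ is a multilinear commutator and $N$ is a normal subgroup of a group $G$, then $[N,w(G)]\le\langle G_w\cap N\rangle$.
\end{lemma}

\begin{proof}
This is clear if $w$ is a variable. Let $w=[u,v]$, where $u$ and $v$ are multilinear commutators in disjoint sets of variables. Factoring out $\langle G_w\cap N\rangle$, we may assume that $G_w\cap N=\{1\}$. Every element of $G_u\cap N$ then commutes with every element of $G_v$. By induction $[N,u(G)]\le\langle G_u\cap N\rangle$, so $[N,u(G),v(G)]=1$. Similarly, $[N,v(G),u(G)]=1$. Since $w(G)=[u(G),v(G)]$, the Three Subgroups Lemma gives $[N,w(G)]=1$.
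\end{proof}

\begin{theorem}\label{t-mult}
Let $w$ be a multilinear commutator and $G$ a finite group in which $G_w$ has the $r$-generation property. Then $w(G)$ has $r$-bounded rank.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{t-crit} with $H=w(G)$ and $s=r$. Condition (i) is clear, and (ii) follows from Lemma~\ref{l-mult}. Every element of a simple group is a commutator \cite{lost}. By induction on $w$, every element of a semisimple group is therefore a $w$-value. This gives (iii).
\end{proof}

\begin{theorem}\label{t-quot}
Let $w$ be a non-trivial word, $G$ a finite group, and $X$ a normal subset of $G$ containing $G_w$. If $X^{-1}X$ has the $r$-generation property, then $H=\langle X\rangle$ has $(r,w)$-bounded rank.
\end{theorem}

\begin{proof}
Again we verify the conditions of Theorem~\ref{t-crit}. Since $1\in X$, the set $X^{-1}X$ generates $H$, which gives (i). For $g\in G$ and $x\in X$ we have $[g,x]=(x^g)^{-1}x\in X^{-1}X$, which gives (ii).

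For (iii), we may pass to a quotient and consider a semisimple normal subgroup $N$ of $G$ contained in $H$. Larsen, Shalev and Tiep \cite{lst} proved that for any non-trivial words $w_1,w_2$, every sufficiently large simple group $S$ equals $S_{w_1}S_{w_2}$. So there is $c=c(w)$ such that $S=S_w^{-1}S_w$ whenever $|S|>c$. The product of the factors of $N$ of order greater than $c$ is thus contained in $X^{-1}X$, and has rank at most $r$.

Let $S_1,\dots,S_n$ be the remaining factors. Since $H$ does not centralize $S_i$, there are $g_i\in S_i$ and $x_i\in X$ with $y_i=[g_i,x_i]\ne1$. Write $S_i^{x_i}=S_{j(i)}$. Then $y_i\in S_iS_{j(i)}$, and the component of $y_i$ in $S_i$ is non-trivial. Consider the graph on $\{1,\dots,n\}$ with edges $\{i,j(i)\}$ for $j(i)\ne i$. No subgraph has more edges than vertices, so every non-empty subgraph has a vertex of degree at most $2$. The graph is therefore $3$-colourable, and has an independent set $I$ with $|I|\ge n/3$.

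The projection of $\langle y_i\mid i\in I\rangle$ to $\prod_{i\in I}S_i$ is a direct product of $|I|$ non-trivial cyclic groups of order at most $c$. It has $r$ generators, so each prime divides the orders of at most $r$ of these cyclic groups. Hence $|I|\le rc$ and $n\le3rc$, which proves (iii).
\end{proof}

\section{Residually finite groups}

Mann and Segal \cite[Theorem~A]{ms} proved that a finitely generated residually finite group whose finite quotients have bounded rank is virtually soluble of finite rank. We need a quantitative form of this conclusion.

\begin{lemma}\label{l-ms}
Let $\Gamma$ be a finitely generated residually finite group all of whose finite quotients have rank at most $R$. Then $\Gamma$ has rank at most $3R$.
\end{lemma}

\begin{proof}
Finitely generated soluble groups of finite rank are minimax. Residually finite soluble minimax groups are virtually torsion-free and virtually nilpotent-by-abelian (see \cite[Chapter~5]{lr} for these facts). By the theorem of Mann and Segal, $\Gamma$ therefore has a torsion-free normal subgroup $\Gamma_1$ of finite index such that $N=\Gamma_1'$ is nilpotent and minimax.

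The group $\Gamma/\Gamma_1$ has rank at most $R$. The finitely generated abelian group $\Gamma_1/N$ has the same rank as $\Gamma_1/N\Gamma_1^{\,q}$ for a suitable prime $q$, so its rank is also at most $R$. The rank of $N$ is at most its Hirsch length $h$, and it remains to show that $h\le R$.

For every positive integer $n$, the group $N/N^n$ is finite. Hence $\Gamma/N^n$ is virtually polycyclic, and so residually finite. It follows that $N/N^n$ embeds in a finite quotient of $\Gamma$ and has rank at most $R$. Thus every pro-$p$ completion of $N$ has rank at most $R$. Now $N$ has a central series with $h$ factors, each a non-zero subgroup of $\Z[1/a]$ for some positive integer $a$. For a prime $p$ not dividing $a$, the pro-$p$ completion of $N$ is therefore $p$-adic analytic of dimension $h$. The dimension does not exceed the rank, so $h\le R$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm A}]
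Every finitely generated subgroup of $w(G)$ lies in a subgroup $\Gamma$ generated by finitely many $w$-values. So it suffices to bound the rank of $\Gamma$. Let $K$ be a finite quotient of $\Gamma$, and let $Y$ be the image of $G_w\cap\Gamma$ in $K$. Then $Y$ generates $K$, and the pair $(K,Y)$ satisfies \eqref{H} by Lemma~\ref{l-inh}. By Theorem~\ref{t-W}, the rank of $K$ is $(r,w)$-bounded. Since $\Gamma$ is residually finite, Lemma~\ref{l-ms} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm E}]
We may assume that $w$ is non-trivial. Take $\Gamma$ and $K$ as above, and apply Theorem~\ref{t-quot} to the image $X$ of $G_w\cap\Gamma$ in $K$. Then use Lemma~\ref{l-ms}.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm D}]
The statement about finite groups is Theorem~\ref{t-mult}. Let $G$ be residually finite, and let $G_w$ have the $r$-generation property. Choose $h=h(w)$ such that all values of the derived word $\delta_h$ are $w$-values; the height of $w$ will do \cite{fm}. Recall that $\delta_h(G)$ is the $h$-th derived subgroup $G^{(h)}$.

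Let $\Gamma$ be generated by finitely many $\delta_h$-values, let $K$ be a finite quotient of $\Gamma$, and let $Y$ be the image of $G_{\delta_h}\cap\Gamma$. This is a normal generating subset of $K$ that is closed under taking commutators. Hence each $K^{(i)}$ is generated by a subset of $Y$, and $K/K^{(h)}$ has rank at most $hr$. The rank of $K^{(h)}$ is $r$-bounded by Theorem~\ref{t-mult}. Lemma~\ref{l-ms} now shows that $G^{(h)}$ has $(r,w)$-bounded rank.

By a theorem of Fern\'andez-Alcober and Morigi \cite[Theorem~B]{fm}, the verbal subgroup of $w$ in the soluble group $G/G^{(h)}$ has a normal series of $w$-bounded length whose factors are abelian and generated by images of $w$-values. Each factor has rank at most $r$. So $w(G)/G^{(h)}$ has $(r,w)$-bounded rank as well.
\end{proof}

Corollary~B follows from Theorem~A and Example~\ref{ex}.

\begin{proof}[Proof of Corollary~{\rm C}]
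Call a prime \emph{bad} for $w$ if it divides all the polynomials $D_{\mathbf n,i}$. By Theorem~A, it suffices to show that the probability that $w$ has a bad prime tends to $0$.

First fix a prime $p$, and let $q$ be any prime. As $k\ge2$, the lattice $\Lambda$ contains a primitive vector $\mathbf n$. Let $R$ be the kernel of the epimorphism from $F$ to $C_q=\langle c\rangle$ given by $x_i\mapsto c^{n_i}$. Let $V$ be the free $\F_pC_q$-module on $v_1,\dots,v_k$. By the Magnus embedding, the homomorphism $F\to V\rtimes C_q$ given by $x_i\mapsto c^{n_i}v_i$ has kernel $R'R^p$. If $p$ is bad, then $w\in R'R^p$ by \eqref{e-fox}.

There are at most $q^k$ possibilities for $R$, and $|F:R'R^p|=qp^{1+q(k-1)}\ge2^q$. The return probability of a simple random walk on a finite group $J$ has upper limit at most $2/|J|$. Hence the probability that $p$ is bad has upper limit at most $2q^k2^{-q}$ as $n\to\infty$. Since $q$ is arbitrary, this probability tends to $0$.

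It remains to treat large primes together. Since $D_{\mathbf0,i}=e_i$, a bad prime divides the vector $E=(e_1,\dots,e_k)$, which is the position of a simple random walk on $\Z^k$ after $n$ steps. There is a constant $C$ such that $E$ takes any given value with probability at most $Cn^{-k/2}$. Given $\varepsilon>0$, choose $A$, independent of $n$, such that $\|E\|_\infty\le A\sqrt n$ with probability at least $1-\varepsilon$. This cube contains at most $(3A\sqrt n/p)^k$ non-zero vectors divisible by $p$. So the probability that some prime $p>B$ is bad is at most
$$
\varepsilon+Cn^{-k/2}+C(3A)^k\sum_{p>B}p^{-k}.
$$
As $k\ge2$, this is less than $3\varepsilon$ for a suitable fixed $B$ and all large $n$. The finitely many primes $p\le B$ were dealt with above.
\end{proof}

\end{document}
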